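\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\el}{{\textstyle\int}}
\newcommand{\dn}{{\downarrow}}
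\newcommand{\mono}{\rightarrowtail}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\Et}{Et}
\DeclareMathOperator*{\colim}{colim}

\title{Cohen forcing for homotopy types and $\infty$-toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Grothendieck $\infty$-topos is presented by a model structure on ordinary, set-valued Kripke models over a Cohen forcing poset. In this model structure, being a fibration is a property that is forced, and the types forced to have it form a univalent universe. The starting point is that the Cohen poset is a test category. We also show that sheaves of sets on the Hilbert cube model all homotopy types.
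\end{abstract}

\maketitle

\section*{Introduction}

Forcing and homotopy theory have supplied type theory with two kinds of models. In the first kind, which goes back to Cohen~\cite{Cohen} and Kripke~\cite{Kripke}, a type is a set varying over a poset of conditions. These models are complete for extensional dependent type theory~\cite{AR}. In the second kind, a type is a space~\cite{AW,KL}, or more generally an object of an $\infty$-topos~\cite{Shu19}, and the Univalence Axiom holds. Models of the second kind are usually built over categories of shapes, such as simplices and cubes, and their homotopy theory comes from the faces and degeneracies of the shapes.

Awodey, Gambino and Hazratpour~\cite{AGH} brought the language of the first kind of model to bear on the second. They extended Kripke-Joyal forcing to dependent types in a presheaf category and used it to account for uniform fibrations. In their applications the stages of forcing are still cubes, whereas the completeness theorem they invoke concerns posets and extensional equality. Their universe of fibrations relies on a tiny interval, as in~\cite{LOPS}, and they leave the case of sheaves open. This raises the question of how much homotopical semantics can be reached by forcing in its original sense, with a poset of conditions and with sets as values. We show that every Grothendieck $\infty$-topos can, and that Cohen's posets suffice.

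Let $\C$ be the poset of finite partial functions from an infinite set of names to $\{0,1\}$, ordered by reverse inclusion. Our first result is that $\C$ is a test category (Theorem~\ref{thm:test}), so that Kripke models over $\C$ describe homotopy types just as simplicial sets do. In \emph{Pursuing Stacks}, Grothendieck tries an ordered set as a test category, namely that of the non-empty finite subsets of an infinite set, and rules it out because of its minimal elements~\cite{Gro}. We know of no earlier example of a test category that is a poset.

Our main result is that these Kripke models are universal. Every presentable $\infty$-category is presented by a model structure on $\Psh(\C)$ whose cofibrations are the monomorphisms, provided that there are enough names (Corollary~\ref{cor:presentable}). The model structure is right proper if the $\infty$-category is locally cartesian closed (Proposition~\ref{prop:sharp}). For an $\infty$-topos, a map is a fibration exactly when this is forced at every condition (Theorem~\ref{thm:local}). Fibrancy is then a predicate on the Hofmann-Streicher universe, and its extension is a univalent universe (Theorem~\ref{thm:main}). Thus one presheaf topos on a poset, with one universe of families of sets, carries models of univalent type theory in all $\infty$-toposes up to a given size. Only the fibrancy predicate varies.

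For spaces we describe this predicate explicitly. A fibration is a uniform fibration for which strengthening a condition does not change the homotopy type of the space of terms that it forces (Theorem~\ref{thm:uniform}). We also prove a topological counterpart of the first result: sheaves of sets on the Hilbert cube model all homotopy types (Theorem~\ref{thm:hilbert}).

The proofs rest on the fact that a finite amount of data leaves some name $z$ unused. For such a name, the zigzag
\[
p\cup\{z\mapsto 0\}\ \le\ p\ \ge\ p\cup\{z\mapsto 1\}
\]
is a path in $\C$ that is natural in the data, and it does the work of a degeneracy. To reach an arbitrary $\infty$-topos, we let names stand for the variables of a dependent type theory whose contexts are objects of that $\infty$-topos. A condition then determines a context, and fresh names show that the ways of extending it to a prescribed object form a contractible space. Finally, every element of a Kripke model is a subobject of it. This lets us glue lifts one element at a time, and it takes the place of a Reedy structure or a tiny interval.

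Several ingredients are known. Dugger~\cite{Dug} and Gepner and Kock~\cite{GK} give presentations by simplicial presheaves, and Barwick and Kan~\cite{BK} show that every small $\infty$-category is a localisation of a poset. Names serve as directions in~\cite{BCH,Pitts}, and contexts serve as Kripke worlds in~\cite{AR}. Our generic labellings are in the spirit of the localic and spatial covers of toposes in~\cite{JM,BM}. For test toposes, which are due to Cisinski, see~\cite{Clough}. That all $\infty$-toposes have strict univalent universes is Shulman's theorem~\cite{Shu19}, following special cases such as~\cite{KL,Cis14}. We obtain a different proof of it for the basic type formers, with fibrancy a property rather than a structure.

\smallskip\noindent
\emph{Outline of the paper.}
Section~\ref{sec:kripke} collects general facts on Kripke models, and Section~\ref{sec:cohen} introduces the Cohen poset. Sections~\ref{sec:label}, \ref{sec:forcing} and~\ref{sec:universes} prove the main result, treating in turn the model structures, their fibrations and their universes. Section~\ref{sec:uniform} concerns uniform fibrations and Section~\ref{sec:hilbert} the Hilbert cube. Section~\ref{sec:con} lists some open questions.

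\smallskip\noindent
\emph{Notation.}
We work in ZFC. Inaccessible cardinals are used only for universes. By an $\infty$-category we mean a quasi-category~\cite{HTT}. We write $\cS$ for the $\infty$-category of spaces, $\cP(C)$ for presheaves of spaces on $C$, and $\mathrm{B}C$ for the classifying space of $C$. We write $\Psh(P)$ for presheaves of sets, $\yo$ for the Yoneda embedding, and $\el X$ for the category of elements of $X$. The pullback of $A\to X$ along $Y\to X$ is $A_Y$, and its pullback along an element $x\colon \yo p\to X$ is $A_x$.

\section{Kripke models}\label{sec:kripke}

\subsection*{Preliminaries}
Let $P$ be a poset. A \textbf{Kripke model} over $P$ is an object of $\Psh(P)$. The subterminal objects are the down-sets of $P$. Each $\yo p$ is subterminal, so every element $x\colon\yo p\to X$ is a monomorphism. Well-order the elements $x_\alpha\in X(p_\alpha)$ of $X$, and let $X_\alpha$ be generated by the $x_\beta$ with $\beta<\alpha$. This gives a continuous chain of subobjects from $0$ to $X$ such that
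\begin{equation}\label{eq:cells}
X_{\alpha+1}=X_\alpha\cup\yo p_\alpha,\qquad X_\alpha\cap\yo p_\alpha\ \text{ is subterminal}.
\end{equation}

The inclusion $\iota\colon\Psh(P)\to\cP(P)$ preserves limits, the initial object, pushouts along monomorphisms and filtered colimits, because the inclusion of sets in spaces does. Colimits in $\cP(P)$ are universal, so for every map $A\to X$ we have
\begin{equation}\label{eq:fibres}
\iota X\simeq\colim_{(p,x)\in\int X}\yo p,\qquad \iota A\simeq\colim_{(p,x)\in\int X}\iota A_x .
\end{equation}

\subsection*{Cellular functors}
We say that $P$ has \textbf{conditional meets} if any two elements with a common lower bound have a greatest one.

\begin{defn}
A functor $F$ from $\Psh(P)$ to a cocomplete $\infty$-category is \textbf{cellular} if it preserves the initial object, the pushouts $X'\cup X''=X'+_{X'\cap X''}X''$ of pairs of subobjects, and unions of continuous well-ordered chains of subobjects.
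\end{defn}

If $F$ is cellular, so is $F(Z\times-)$ for every $Z$. We write $F_!$ for the colimit-preserving extension of $F\yo$ to $\cP(P)$.

\begin{prop}\label{prop:cellular}
Suppose that $P$ has conditional meets.
\begin{enumerate}
\item A natural transformation between cellular functors is invertible if it is invertible at the representables.
\item If $F$ is cellular, then $F\simeq F_!\,\iota$. In particular $F(X)\simeq\colim_{(p,x)\in\int X}F(\yo p)$, and $F$ preserves filtered colimits and all pushouts along monomorphisms.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), we first treat a down-set $S$, by induction on its number $\lambda$ of generators. The case $\lambda=0$ is clear. If $\lambda>0$ is finite, write $S=S'\cup\yo p$, where $S'$ has $\lambda-1$ generators. Then $S'\cap\yo p$ is generated by the meets of these with $p$, so it has at most $\lambda-1$ generators. If $\lambda$ is infinite, $S$ is the union of a continuous chain of down-sets with fewer generators. The case of a general $X$ now follows by induction along~\eqref{eq:cells}.

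For (ii), the functor $F_!\,\iota$ is cellular and is the left Kan extension of $F\yo$ along $\yo$. Apply (i) to the counit $F_!\,\iota\to F$.
\end{proof}

\subsection*{Cisinski model structures}
A \textbf{Cisinski model structure} on a Grothendieck topos $\cE$ is a cofibrantly generated model structure whose cofibrations are the monomorphisms. We write $\gamma\colon\cE\to\cM$ for its $\infty$-categorical localisation, and say that it \textbf{presents} $\cM$. The $\infty$-category $\cM$ is cocomplete and $\gamma$ sends homotopy colimits to colimits~\cite[Chapter~7]{Cis19}. All objects are cofibrant, so $\gamma$ is cellular when $\cE=\Psh(P)$.

An \textbf{interval} is an object $\I$ with two global elements $\delta^0,\delta^1$ whose equaliser is initial. We write $\partial\colon 1+1\mono\I$ for their copairing and $\otimes$ for the pushout-product.

\begin{prop}\label{prop:smith}
Let $\cE$ be a Grothendieck topos with an interval $\I$, and let $\cX$ be a presentable $\infty$-category. Suppose that $F\colon\cE\to\cX$ preserves the initial object, pushouts along monomorphisms and filtered colimits, and that it inverts every projection $\I\times X\to X$. Then the maps inverted by $F$ are the weak equivalences of a Cisinski model structure. Moreover $F\simeq R\gamma$, where $R\colon\cM\to\cX$ is conservative and preserves colimits.
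\end{prop}

\begin{proof}
Let $W$ be the class of maps inverted by $F$. The monomorphisms of $\cE$ are generated by a set~\cite[1.12]{Beke}. By Smith's theorem~\cite[1.7 and 1.15]{Beke}, it suffices to check four conditions: $W$ is closed under retracts and two-out-of-three; the monomorphisms in $W$ are closed under pushout and transfinite composition; $W$ is an accessible class; and $W$ contains all maps with the right lifting property against monomorphisms.

The first two are immediate. The third holds by~\cite[5.4.6.6]{HTT}, since $F$ is accessible. For the fourth, such a map $t\colon Y\to X$ has a section $s$, and lifting against $\partial\times Y$ gives an $\I$-homotopy from $st$ to the identity. As $F$ inverts $\I\times Y\to Y$, it identifies $\I$-homotopic maps, so it inverts $t$.

The functor $R$ exists by the universal property of $\gamma$. Up to equivalence, every arrow of $\cM$ comes from an arrow of $\cE$, and every span comes from a span of monomorphisms. Hence $R$ is conservative and preserves pushouts. It preserves coproducts because $F$ and $\gamma$ do, so it preserves all colimits~\cite[4.4.2.7]{HTT}.
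\end{proof}

\begin{rmk}\label{rmk:boxes}
Suppose that the projections $\I\times X\to X$ are weak equivalences in a Cisinski model structure. Then so are the $\I$-homotopy equivalences. By two-out-of-three, $m\otimes\delta^k$ is a trivial cofibration for every monomorphism $m$, and $t\otimes\partial$ is one for every trivial cofibration~$t$. Hence, for a fibration $B\to Y$, the fibrewise path object $\mathrm{P}B=Y\times_{Y^\I}B^\I$ comes with a fibration $\mathrm{P}B\to B\times_YB$ whose two components are trivial fibrations.
\end{rmk}

\section{The Cohen poset}\label{sec:cohen}

\subsection*{Conditions and simplices}
Let $N$ be an infinite set of \textbf{names}. The \textbf{Cohen poset} $\C=\C_N$ consists of the finite partial functions from $N$ to $\{0,1\}$, called \textbf{conditions}, with $q\le p$ when $q\supseteq p$. Its top element is $\emptyset$. It has conditional meets, given by unions, and $\C_N/p\cong\C_{N\setminus\dom p}$.

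Fix an infinite subset $N_0\subseteq N$ of \textbf{free names}. Let $\nabla^n(p)$ be the set of functions
\[
\{0,1\}^{N_0\setminus\dom p}\longrightarrow[n]=\{0,\dots,n\}
\]
that depend on finitely many coordinates. Restriction along $q\le p$ substitutes the values given by $q$. This defines a cosimplicial object $\nabla^\bullet$ of $\Psh(\C)$ with $\nabla^0=1$. We put $\I=\nabla^1$. It is a Boolean algebra, and the constants $0$ and $1$ make it an interval with connections.

\begin{lem}\label{lem:interval}
For every condition $p$, the poset $\el(\I\times\yo p)$ is weakly contractible.
\end{lem}

\begin{proof}
It suffices to show that the inclusion of every finite subposet $K$ is null-homotopic. The elements of $K$ are pairs $(q,f)$ with $q\le p$ and $f\in\I(q)$. Choose a free name $z$ that is not in the domain of any of these $q$, and on which none of these $f$ depends. Then
\[
(q,f)\ \ge\ (q\cup\{z\mapsto1\},\,f)\ \le\ (q,\,f\wedge z)\ \ge\ (q\cup\{z\mapsto0\},\,0)\ \le\ (p,0).
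\]
Each of the five expressions is a monotone function of $(q,f)\in K$. So this is a zigzag of natural transformations from the inclusion to a constant map.
\end{proof}

\begin{thm}\label{thm:test}
The Cohen poset is a test category.
\end{thm}

\begin{proof}
By Grothendieck's criterion~\cite[\S1.5]{Mal}, a small category is a test category if it is weakly contractible and has an interval $\I$ for which each $\el(\I\times\yo p)$ is weakly contractible. The poset $\C$ has a top element, and Lemma~\ref{lem:interval} gives the rest.
\end{proof}

By Cisinski's theorem~\cite{Cis06}, $\Psh(\C)$ therefore has a model structure that is Quillen equivalent to simplicial sets. We shall recover it as a special case of the construction in Section~\ref{sec:label}.

\subsection*{Singular complexes}
For $X\in\Psh(\C)$, define a simplicial presheaf $\Sing X$ by
\[
(\Sing X)(p)_n=\Hom(\nabla^n\times\yo p,X).
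\]
The functor $\Sing$ preserves limits. We have $\Sing\yo p=\yo p$, since $\nabla^n$ has a global element. As an object of $\cP(\C)$, $\Sing X$ is the colimit of the simplicial object $\iota(X^{\nabla^\bullet})$.

\begin{lem}\label{lem:sing}
Consider a Cisinski model structure on $\Psh(\C)$ in which all the projections $\I\times X\to X$ are weak equivalences.
\begin{enumerate}
\item Each map $X\to X^{\nabla^n}$ is a weak equivalence.
\item The functor $\Sing$ sends fibrations to objectwise Kan fibrations.
\item If $X$ is fibrant, then $(\Sing X)(p)\simeq\Map_\cM(\gamma\yo p,\gamma X)$, naturally in $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Pointwise multiplication $\I\times\nabla^n\to\nabla^n$ contracts $\nabla^n$ to the constant $0$. So $X\to X^{\nabla^n}$ and $\nabla^n\times X\to X$ are $\I$-homotopy equivalences, which gives (i). Every element of $\nabla^n(p)$ factors uniquely as a surjection followed by an injective map of $\Delta$. So the latching object of $\nabla^\bullet$ at $n$ is the subobject of non-surjective functions. Hence $\nabla^\bullet\times\yo p$ is a cosimplicial resolution of $\yo p$, functorially in $p$. Parts (ii) and (iii) are the standard properties of such resolutions~\cite{DK}, \cite[Chapters~16 and~17]{Hir}.
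\end{proof}

\section{Labellings}\label{sec:label}

\subsection*{Realisation}
Let $\cX$ be a presentable $\infty$-category. A \textbf{labelling} is a functor $\pi\colon\C\to\cX$ that ignores the free names, meaning that it factors through $\C_N\to\C_{N\setminus N_0}$. It induces an adjunction $L\dashv G$, where $L\colon\cP(\C)\to\cX$ is the colimit-preserving extension of $\pi$ and $(GZ)(p)=\Map(\pi p,Z)$. The \textbf{realisation} of a Kripke model $X$ is
\[
|X|=L\iota X=\colim_{(p,x)\in\int X}\pi p .
\]

\begin{prop}\label{prop:model}
The maps inverted by realisation are the weak equivalences of a Cisinski model structure on $\Psh(\C)$, and they include all projections $\I\times X\to X$. If $G$ is fully faithful, then realisation induces an equivalence $\cM\simeq\cX$.
\end{prop}

\begin{proof}
To apply Proposition~\ref{prop:smith}, we must show that $|\I\times X|\to|X|$ is invertible. By Proposition~\ref{prop:cellular} we may take $X=\yo p$. Write $p=(p_0,p_1)$ in $\C_{N_0}\times\C_{N\setminus N_0}$. Then
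\[
\el(\I\times\yo p)\ \cong\ \el(\I\times\yo p_0)\times(\C_{N\setminus N_0}/p_1).
\]
The first factor is weakly contractible by Lemma~\ref{lem:interval}, so the projection to the second is cofinal. The labelling factors through this projection, so the colimit is $\pi p$.

Now suppose that $G$ is fully faithful, and let $R\colon\cM\to\cX$ be induced by realisation. We have $R\gamma_!\simeq L$, since both functors preserve colimits and they agree on representables. The unit $1\to GL$ is inverted by $L$, and hence by $\gamma_!$, because $R$ is conservative. Put $T=\gamma_!G$. Then $RT\simeq LG\simeq1$, and Proposition~\ref{prop:cellular} gives
\[
TR\gamma\simeq\gamma_!\,GL\,\iota\simeq\gamma_!\,\iota\simeq\gamma .
\]
Hence $TR\simeq1$, by the universal property of $\gamma$.
\end{proof}

\subsection*{Generic labellings}
To control fibrations we need more than full faithfulness.

\begin{defn}
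A labelling is \textbf{generic} if $G$ is fully faithful and $L$ preserves the pullback of every cospan of the form $\yo p\to GW\leftarrow GZ$.
\end{defn}

For example, take $N_0=N$ and let $\pi\colon\C\to\cS$ be constant at the point. Then $G$ forms constant presheaves and $L$ is evaluated by a colimit over $\C^\op$. The functor $G$ is fully faithful since $\C$ is weakly contractible. The pullback in the definition is $\yo p\times GZ'$, where $Z'$ is a fibre of $Z\to W$, and $L$ sends it to $Z'$. So $\pi$ is generic. Here $|X|=\mathrm{B}\el X$, and Proposition~\ref{prop:model} gives the model structure of the test category $\C$.

\begin{thm}\label{thm:generic}
Let $\cX$ be a presentable $\infty$-category. Let $C$ be an $\infty$-category with finite limits and at most $|N|$ simplices, and let $j\colon C\to\cX$ be fully faithful, dense and finite-limit-preserving. Then, for a suitable choice of $N_0$, there is a generic labelling $\C_N\to\cX$.
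\end{thm}

The proof occupies the rest of this section. We first construct a poset $D$ of \textbf{declared names}, in which every principal down-set $\dn d$ is finite, and a map of simplicial sets $\varphi\colon D^\op\to C$. Start with $D_0=\emptyset$. Obtain $D_{n+1}$ from $D_n$ by adding a new element $d$ for each triple $(F,\psi,k)$, where
\begin{itemize}
\item $F\subseteq D_n$ is a finite down-set,
\item $\psi\colon(F^\op)^\triangleleft\to C$ is a cone over the restriction of $\varphi$ to $F^\op$,
\item $k$ is a natural number.
\end{itemize}
We put $\dn d=F\cup\{d\}$, and define $\varphi$ on $(\dn d)^\op=(F^\op)^\triangleleft$ to be $\psi$. A chain of $D_{n+1}$ that is not in $D_n$ has exactly one new element, at its top, so $\varphi$ is well defined. Let $D=\bigcup_nD_n$. Then $|D|\le|N|$, so we may identify $D$ with a subset of $N$ whose complement $N_0$ is infinite.

For a finite down-set $F\subseteq D$, let $\Phi(F)$ be the limit of $\varphi$ over $F^\op$. This is the right Kan extension of $\varphi$ along $d\mapsto\dn d$, so it is a functor on finite down-sets ordered by reverse inclusion. We have $\Phi(\emptyset)=1$ and $\Phi(\dn d)=\varphi(d)$. The nerve of $F\cup F'$ is the union of the nerves of $F$ and $F'$, so~\cite[4.4.2.2]{HTT} gives
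\begin{equation}\label{eq:union}
\Phi(F\cup F')\simeq\Phi(F)\times_{\Phi(F\cap F')}\Phi(F').
\end{equation}
The \textbf{active names} of a condition $p$ form the finite down-set
\[
\act(p)=\{d\in D\mid p(e)=1\text{ for all }e\le d\}.
\]
Define $\rho\colon\C\to C$ by $\rho p=\Phi(\act p)$, and put $\pi=j\rho$. This is a labelling.

\begin{lem}\label{lem:fresh}
Let $u\colon c\to\rho p$ be a map in $C$, and let $E\supseteq\dom p$ be a finite set of names. There are a condition $r\le p$ and an equivalence $c\simeq\rho r$ over $\rho p$ with the following property. Every $q\le p$ with $\dom q\subseteq E$ is compatible with $r$, and $\rho(q\cup r)\simeq\rho q\times_{\rho p}\rho r$.
\end{lem}

\begin{proof}
Let $F=\act p$. The map $u$ corresponds to a cone $\psi$ over $F^\op$. Infinitely many names were declared for the pair $(F,\psi)$, and only finitely many names lie below an element of $E\cap D$. Choose one of the former, $d$, that is not among the latter, and put $r=p\cup\{d\mapsto1\}$.

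For $q$ as in the statement, no name in $\dom q$ lies above or equals $d$. Hence $\act(q\cup r)=\act q\cup\dn d$ and $\act q\cap\dn d=F$. Taking $q=p$ gives $\act r=\dn d$, so $\rho r\simeq c$ over $\rho p$. The last claim follows from~\eqref{eq:union}.
\end{proof}

Fix $c\in C$. Let $\cA=\C\times_CC_{c/}$ be the $\infty$-category of pairs $(p,u\colon c\to\rho p)$. Let $\cF\subseteq\cA$ be the full subcategory of pairs in which $u$ is invertible. For $x\in\cA$, put $\cF_x=\cF\times_\cA\cA_{/x}$.

\begin{lem}\label{lem:contractible}
Each $\cF_x$ is weakly contractible.
\end{lem}

\begin{proof}
We show by induction on $n\ge-1$ that all the spaces $\mathrm{B}\cF_x$ are $n$-connected. They are non-empty by Lemma~\ref{lem:fresh}. Suppose that they are all $(n-1)$-connected, where $n\ge0$, and fix $x=(p,u)$. For a finite set $E\supseteq\dom p$, let $\cF_x^E\subseteq\cF_x$ be the full subcategory of objects whose condition has domain contained in $E$. Since $\cF_x$ is the directed union of these, it suffices to show that every map $S^i\to\mathrm{B}\cF_x^E$ with $0\le i\le n$ becomes null-homotopic in $\mathrm{B}\cF_x$.

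Lemma~\ref{lem:fresh} gives an object $t\in\cF_x$, with condition $r$. For every $s\in\cF^E_x$, with condition $q$, the pullback $s\times_xt$ exists in $\cA$. Indeed, $q\cup r$ is a pullback in $\C$, the functor $\rho$ preserves it, and $C_{c/}\to C$ creates limits.

Let $\cZ$ be the $\infty$-category of spans $s\leftarrow z\to t$ in $\cF_x$, with $t$ fixed and $s\in\cF^E_x$. The projection $\cZ\to\cF^E_x$ is a cocartesian fibration, and its fibre over $s$ is equivalent to $\cF_{s\times_xt}$. Hence $\mathrm{B}\cZ\to\mathrm{B}\cF^E_x$ is the colimit over $s$ of the maps $\mathrm{B}\cF_{s\times_xt}\to1$. Maps with $(n-1)$-connected fibres are closed under colimits, so this map has $(n-1)$-connected fibres. Therefore every map $S^i\to\mathrm{B}\cF^E_x$ with $i\le n$ lifts to $\mathrm{B}\cZ$ up to homotopy. But the two legs of the span form a zigzag from the composite $\cZ\to\cF_x^E\to\cF_x$ to the constant functor at $t$.
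\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Consider the adjunction $\rho_!\dashv\rho^*$ between $\cP(\C)$ and $\cP(C)$. By Lemma~\ref{lem:contractible} and Quillen's Theorem~A~\cite[4.1.3.1]{HTT}, the inclusion $\cF^\op\to\cA^\op$ is cofinal. So for $X\in\cP(\C)$ we have
\[
(\rho_!X)(c)\simeq\colim_{(p,u)\in\cA^\op}X(p)\simeq\colim_{(p,u)\in\cF^\op}X(p).
\]
For $A\in\cP(C)$ and $(p,u)\in\cF$, restriction along $u$ is a natural equivalence $A(\rho p)\simeq A(c)$. Colimits of spaces are universal. Hence, for all $A\to B$ in $\cP(C)$ and $X\to\rho^*B$, the canonical map
\begin{equation}\label{eq:frobenius}
\rho_!(X\times_{\rho^*B}\rho^*A)\longrightarrow\rho_!X\times_BA
\end{equation}
is invertible at every $c$. Also $\rho_!1=\yo(\rho\emptyset)=1$. Taking $X=1$ and $B=1$ shows that the counit $\rho_!\rho^*A\to A$ is invertible, so $\rho^*$ is fully faithful.

Let $j_!\dashv j^*$ be the adjunction between $\cP(C)$ and $\cX$. Density of $j$ means that $j^*$ is fully faithful. So $G=\rho^*j^*$ is fully faithful, and $L=j_!\rho_!$. As $j$ is fully faithful, $\rho_!\yo p\simeq j^*\pi p$. Therefore~\eqref{eq:frobenius} gives
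\[
L(\yo p\times_{GW}GZ)\simeq j_!(j^*\pi p\times_{j^*W}j^*Z)\simeq j_!j^*(\pi p\times_WZ)\simeq\pi p\times_WZ .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:presentable}
Every presentable $\infty$-category $\cX$ is presented by a Cisinski model structure on $\Psh(\C_N)$, arising from a generic labelling, for all sufficiently large $N$.
\end{cor}

\begin{proof}
For a suitable regular cardinal $\lambda$, the $\lambda$-compact objects of $\cX$ form an essentially small dense subcategory that is closed under finite limits~\cite[\S5.4.7]{HTT}. Apply Theorem~\ref{thm:generic} and Proposition~\ref{prop:model}.
\end{proof}

\section{Forcing fibrancy}\label{sec:forcing}

\subsection*{Homotopy pullbacks}
Fix a generic labelling $\pi\colon\C\to\cX$ and the associated model structure. Assume that $\cX$ is locally cartesian closed, so that its colimits are universal. Borrowing a term of Rezk~\cite{Rezk}, we call $A\to X$ \textbf{sharp} if
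\[
|A_Y|\longrightarrow|Y|\times_{|X|}|A|
\]
is invertible for every $Y\to X$. By~\eqref{eq:fibres} and universality of colimits, it is enough to check this for representable $Y$. Pullbacks of sharp maps are sharp. A weak equivalence between sharp maps over $X$ remains one after any change of base.

\begin{prop}\label{prop:sharp}
Every fibration is sharp. In particular, the model structure is right proper.
\end{prop}

\begin{proof}
Let $A\to X$ be a fibration, and suppose first that $X$ is fibrant. For $x\colon\yo p\to X$ we have
\[
\Sing A_x=\yo p\times_{\Sing X}\Sing A ,
\]
and this is a pullback in $\cP(\C)$ by Lemma~\ref{lem:sing}(ii). By Lemma~\ref{lem:sing}(iii) and Proposition~\ref{prop:model}, we have $\Sing X\simeq G|X|$ and $\Sing A\simeq G|A|$. So $L$ preserves this pullback, by genericity. Finally, Lemma~\ref{lem:sing}(i) shows that the natural map $|Z|\to L\Sing Z$ is invertible for every $Z$. Hence $|A_x|\simeq\pi p\times_{|X|}|A|$.

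In general, choose a weak equivalence $X\to X'$ with $X'$ fibrant. Factor $A\to X'$ as a weak equivalence $A\to A'$ followed by a fibration. Then $A'\to X'$ is sharp, so $A'_X\to A'$ is a weak equivalence, and hence so is $A\to A'_X$. This is a weak equivalence between fibrations over $X$, so by Ken Brown's lemma it remains one after any change of base. As $A'_X\to X$ is sharp, so is $A\to X$.
\end{proof}

\subsection*{Locality}
The next theorem uses descent in $\cX$, together with the filtration~\eqref{eq:cells}.

\begin{thm}\label{thm:local}
Suppose that $\cX$ is an $\infty$-topos. For a map $f\colon A\to X$ in $\Psh(\C)$, the following conditions are equivalent.
\begin{enumerate}
\item The map $f$ is a fibration.
\item For every condition $p$ and every $x\in X(p)$, the map $A_x\to\yo p$ is a fibration.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). The maps $|A_x|\to\pi p$ form a natural transformation of diagrams on $\el X$, which is cartesian by Proposition~\ref{prop:sharp}. By~\eqref{eq:fibres}, its colimit is $|A|\to|X|$. Descent~\cite[6.1.3.9]{HTT} gives $|A_x|\simeq\pi p\times_{|X|}|A|$, so $f$ is sharp.

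Factor $f$ as a trivial cofibration $A\subseteq A'$ followed by a fibration $A'\to X$. Both maps to $X$ are sharp, so $A_Y\subseteq A'_Y$ is a trivial cofibration for every $Y\to X$. It suffices to construct a retraction $A'\to A$ over $X$. We define it on the subobjects $A\cup A'_{X_\alpha}$ of $A'$, by induction along~\eqref{eq:cells}, starting from the identity of $A$ and taking unions at limit stages.

At a successor stage, let $x=x_\alpha\colon\yo p\mono X$ and $S=X_\alpha\cap\yo p$. We must adjoin $A'_x$, which meets $A\cup A'_{X_\alpha}$ in $A_x\cup A'_S$. So we must extend a map $A_x\cup A'_S\to A_x$ over $\yo p$ along the inclusion
\[
A_x\cup A'_S\ \subseteq\ A'_x .
\]
Now $A_x\subseteq A_x\cup A'_S$ is a pushout of the trivial cofibration $A_S\subseteq A'_S$, and $A_x\subseteq A'_x$ is a trivial cofibration. By two-out-of-three, the displayed inclusion is a trivial cofibration. The extension exists because $A_x\to\yo p$ is a fibration.
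\end{proof}

\section{Universes}\label{sec:universes}

\subsection*{The fibrancy predicate}
Let $\cX$ be an $\infty$-topos with a generic labelling, and fix a set of generating trivial cofibrations. Let $\kappa$ be an inaccessible cardinal greater than $|N|$, than the size of this set, and than the sizes of the presheaves occurring in it. A map is \textbf{small} if its fibres have cardinality less than $\kappa$.

Let $U$ be the Hofmann-Streicher universe~\cite{HS}. Thus $U(p)$ is the set of presheaves on $\C/p$ with values in the sets of rank less than $\kappa$, and a map $\alpha\colon X\to U$ amounts to such a presheaf on $\el X$. As in~\cite{AGH}, we write $X.\alpha\to X$ for the associated small map.

We use the following \textbf{realignment} property. Let $i\colon X\mono Y$ be a monomorphism, $B\to Y$ a small map, and $X.\alpha\cong B_X$ an isomorphism over $X$. Then $\alpha$ extends to some $\beta\colon Y\to U$, and the isomorphism extends to $Y.\beta\cong B$. To see this, keep the sets given by $\alpha$ at the elements of $X$, choose copies of the fibres of $B$ at the remaining elements, and transport the restriction maps.

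Let $V(p)\subseteq U(p)$ consist of those $\alpha$ for which $\yo p.\alpha\to\yo p$ is a fibration. Fibrations are stable under pullback, so $V$ is a subobject of $U$. Write $\fib\colon U\to\Omega$ for its characteristic map. Theorem~\ref{thm:local} now reads as follows.

\begin{cor}\label{cor:fib}
For $\alpha\colon X\to U$, the following conditions are equivalent.
\begin{enumerate}
\item The map $X.\alpha\to X$ is a fibration.
\item We have $p\Vdash\fib(\alpha(x))$ for every condition $p$ and every $x\in X(p)$.
\item The map $\alpha$ factors through $V$. \qed
\end{enumerate}
\end{cor}

So $V$ carries a small fibration of which every small fibration is a pullback.

\subsection*{Univalence}
The construction in the next lemma is Voevodsky's~\cite{KL}, and the argument follows Sattler~\cite{Sat}. We include it because our model structures are not presented as simplicial ones.

\begin{lem}\label{lem:extension}
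Let $i\colon X\mono Y$ be a monomorphism, let $A\to X$ and $B\to Y$ be small fibrations, and let $w\colon A\to B_X$ be a weak equivalence over $X$. Then there are a small fibration $\bar A\to Y$ and a weak equivalence $\bar w\colon\bar A\to B$ over $Y$ whose pullback along $i$ is isomorphic to $w$.
\end{lem}

\begin{proof}
Let $\bar w\colon\bar A\to B$ be the pullback of $\Pi_iw$ along the unit $B\to\Pi_iB_X$. A map $T\to\bar A$ consists of a map $T\to B$ and a lift along $w$ of its restriction to $T_X$. The map $\bar A\to Y$ is small, and $\bar w$ pulls back to $w$ because $i$ is monic.

Form the mapping path object $M=\bar A\times_B\mathrm{P}B$, using the source of paths, and let $e\colon M\to B$ take the target. Its pullback $e_X$ is the corresponding map for $w$, and so it is a trivial fibration by Remark~\ref{rmk:boxes}. We claim that $e$ is a trivial fibration.

Let $S\subseteq T$, let $b\colon T\to B$, and suppose that $b$ is lifted to $M$ on $S$. Using $e_X$, extend the lift from $S_X$ to $T_X$. We then have a path in $B$ with target $b$, defined on $S\cup T_X$. Extend it to $T$, using that the target map $\mathrm{P}B\to B$ is a trivial fibration. Its source comes with a lift along $w$ on $T_X$, so we obtain the required map $T\to M$. This proves the claim.

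The projection $M\to\bar A$ is a trivial fibration, with a section $s$ given by constant paths. So $\bar A\to Y$ is a retract of the fibration $M\to Y$, and $\bar w=es$ is a weak equivalence.
\end{proof}

A right proper Cisinski model structure is a type-theoretic model category~\cite[Definition~2.12]{Shu15}, and it validates function extensionality. So for a map $w$ between fibrations over $X$ we can form the fibration $\isEquiv(w)\to X$, using the path objects of Remark~\ref{rmk:boxes}. This construction commutes with pullback. The fibration has a section exactly when $w$ is a weak equivalence, and it is then a trivial fibration~\cite[\S5]{Shu15}. Let $\Eq\to V\times V$ classify maps $w$ together with sections of $\isEquiv(w)$. The universe $V$ is \textbf{univalent} if the map $V\to\Eq$ given by identities is a weak equivalence.

\begin{prop}\label{prop:univalent}
The object $V$ is fibrant and univalent.
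\end{prop}

\begin{proof}
Let $X\mono Y$ be a generating trivial cofibration, let $\alpha\colon X\to V$, and put $A=X.\alpha$. By the choice of $\kappa$, the small object argument factors $A\to Y$ as a trivial cofibration followed by a small fibration $B\to Y$. By right properness, $B_X\to B$ is a weak equivalence, and hence so is $A\to B_X$. Lemma~\ref{lem:extension} extends $A$ to a small fibration over $Y$. By realignment and Corollary~\ref{cor:fib}, $\alpha$ extends to a map $Y\to V$. So $V$ is fibrant.

For univalence it suffices to show that the codomain projection $\Eq\to V$ is a trivial fibration, since $V\to\Eq$ is a section of it. A lifting problem against $X\mono Y$ consists of maps $\beta\colon Y\to V$ and $\alpha\colon X\to V$, a map $w\colon X.\alpha\to(Y.\beta)_X$ over $X$, and a section of $\isEquiv(w)$. Lemma~\ref{lem:extension}, realignment and Corollary~\ref{cor:fib} extend $\alpha$ to $Y\to V$ and $w$ to a weak equivalence $\bar w$ over $Y$. The section extends because $\isEquiv(\bar w)\to Y$ is a trivial fibration.
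\end{proof}

We can now collect our results.

\begin{thm}\label{thm:main}
Let $\cX$ be a Grothendieck $\infty$-topos. For every sufficiently large set $N$, the category of Kripke models over the Cohen poset $\C_N$ has a right proper Cisinski model structure with the following properties.
\begin{enumerate}
\item It presents $\cX$.
\item A map is a fibration if and only if its fibre at every element is a fibration.
\item For every sufficiently large inaccessible cardinal, the subobject $\{\alpha:U\mid\fib(\alpha)\}$ of the Hofmann-Streicher universe is a fibrant, univalent classifier of small fibrations.
\end{enumerate}
The set $N$ may be countable if $\cX$ has a dense full subcategory that is closed under finite limits and equivalent to a countable quasi-category.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:generic}, Corollary~\ref{cor:presentable}, Proposition~\ref{prop:sharp}, Theorem~\ref{thm:local} and Proposition~\ref{prop:univalent}.
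\end{proof}

Small fibrations are closed under composition, dependent products and path objects, and each universe is small for the next. So the coherence theorems of~\cite{LW} and~\cite[Appendix~A]{Shu19} turn these categories into models of Martin-L\"of type theory with unit, $\Sigma$-, $\Pi$- and identity types, function extensionality and univalent universes.

The embedding underlying the completeness theorem of~\cite{AR} also has a homotopical counterpart, over a single countable poset.

\begin{cor}
Every countable, locally cartesian closed quasi-category $C$ embeds fully faithfully, preserving finite limits and dependent products, in the $\infty$-category presented by a model structure on $\Psh(\C_{\mathbb N})$ with the properties in Theorem~\ref{thm:main}.
\end{cor}

\begin{proof}
The Yoneda embedding $C\to\cP(C)$ is dense and preserves finite limits and dependent products. Apply Theorem~\ref{thm:main} to $\cX=\cP(C)$.
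\end{proof}

\section{Uniform fibrations}\label{sec:uniform}

We return to spaces, so that $N_0=N$ and $\pi$ is constant at the point. Take all monomorphisms as cofibrations and $\I$ as the interval with connections. A map $f$ then admits a uniform fibration structure, in the sense of~\cite{GS,AGH}, exactly when it has the right lifting property against all maps $m\otimes\delta^k$. Indeed, if it has this property, then the pullback-hom of $\delta^k$ and $f$ lifts against all monomorphisms. It is therefore a retract of its partial map classifier, and a retraction is a uniform trivial fibration structure~\cite[\S7]{AGH}.

For $A\to X$ and $x\in X(p)$, define the \textbf{space of witnesses}
\[
[\![\,p\Vdash A(x)\,]\!]=(\Sing A_x)(p).
\]
Its vertices are the terms $a$ with $p\Vdash a:A(x)$, and its edges are the $\I$-paths between them. Monotonicity of forcing gives a map from it to $[\![\,q\Vdash A(x)\,]\!]=(\Sing A_x)(q)$ for each $q\le p$.

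\begin{thm}\label{thm:uniform}
A map $f\colon A\to X$ is a fibration in the model structure for spaces if and only if the following two conditions hold.
\begin{enumerate}
\item The map $f$ admits a uniform fibration structure.
\item For all $x\in X(p)$ and $q\le p$, the map $[\![\,p\Vdash A(x)\,]\!]\to[\![\,q\Vdash A(x)\,]\!]$ is a weak homotopy equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $X=1$. The maps $m\otimes\delta^k$ generate a class of anodyne extensions, since $(m\otimes\delta^k)\otimes\partial\cong(m\otimes\partial)\otimes\delta^k$. By~\cite[2.4.19]{Cis19}, there is a Cisinski model structure in which they are weak equivalences and whose fibrant objects are those satisfying (i). Form its left Bousfield localisation at the maps $\yo q\to1$, and denote the weak equivalences and the localisation functor of the result by $W'$ and $\gamma'$. By Lemma~\ref{lem:sing}(iii), its fibrant objects are those satisfying (i) and (ii).

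It remains to show that $W'$ is the class $W$ of weak equivalences for spaces. The maps $m\otimes\delta^k$ and $\yo q\to1$ lie in $W$. So $W'\subseteq W$, by~\cite[2.4.40]{Cis19} and the universal property of Bousfield localisation. Conversely, Proposition~\ref{prop:cellular} gives a natural equivalence
\[
\gamma'Y\simeq\colim_{\int Y}\gamma'1\simeq(\mathrm{B}\el Y)\cdot\gamma'1 ,
\]
where the dot denotes the tensoring with spaces. So $W\subseteq W'$.

Now let $X$ be arbitrary. The slice over $\yo p$ is $\Psh(\C_{N\setminus\dom p})$. This identification respects the objects $\nabla^n$, the cofibrations and the weak equivalences, so the first case applies to each $A_x$. If $f$ is a fibration, then (i) holds by Remark~\ref{rmk:boxes}, and (ii) holds by the first case. If (i) and (ii) hold, then each $A_x\to\yo p$ is a fibration by the first case, and Theorem~\ref{thm:local} shows that $f$ is a fibration.
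\end{proof}

\begin{rmk}
Condition (ii) cannot be dropped. For $q\ne\emptyset$, the map $\yo q\to1$ satisfies (i), but it has a witness at $q$ and none at $\emptyset$. The proof also shows that $W$ is the least class of weak equivalences of a Cisinski model structure that contains all the maps $\yo q\to1$. In this sense, the homotopy theory of spaces is what results from making every Cohen condition true.
\end{rmk}

\section{Sheaves on the Hilbert cube}\label{sec:hilbert}

The argument with a fresh name also works with a fresh coordinate. Let $Q=[0,1]^{\mathbb N}$. For a sheaf of sets $X$ on $Q$, write $\Et(X)$ for its \'etale space.

\begin{thm}\label{thm:hilbert}
The topos $\Sh(Q)$ has a Cisinski model structure whose weak equivalences are the maps inducing weak homotopy equivalences of \'etale spaces. Taking the homotopy type of the \'etale space induces an equivalence $\cM\simeq\cS$.
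\end{thm}

\begin{proof}
Let $P$ be the poset of non-empty open boxes in $Q$. These are the products of relatively open subintervals of $[0,1]$, almost all equal to $[0,1]$. They form a basis with conditional meets. Let $a\colon\Psh(P)\to\Sh(Q)$ be sheafification, and let $F(X)\in\cS$ be the homotopy type of $\Et(X)$.

The functor $Fa$ is cellular. Indeed, $a$ preserves colimits and finite limits, a cover by two open sets gives a homotopy pushout, and a compact subset of the union of a chain of open sets lies in one of them. Boxes are contractible, so Proposition~\ref{prop:cellular} gives $FaY\simeq\mathrm{B}\el Y$. Colimits of sheaves are sheafifications of colimits of presheaves. Hence $F$ preserves the initial object, pushouts along monomorphisms and filtered colimits.

Let $J$ be the sheaf of continuous real functions that depend locally on finitely many coordinates. The constants $0$ and $1$ make it an interval. We claim that $F$ inverts every projection $J\times X\to X$. By Proposition~\ref{prop:cellular}(i), applied to $F(J\times a(-))\to Fa$, it suffices to show that $\Et(J|_O)$ is weakly contractible for each box $O$.

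A compact subset of $\Et(J|_O)$ lies in the union $K$ of the images of finitely many sections $f_i$ over boxes $O_i\subseteq O$, with each $f_i$ depending on finitely many coordinates. Choose a coordinate $z$ on which none of the $O_i$ and $f_i$ depends. Then $K\cong K'\times[0,1]$, where the second factor is the coordinate $z$. Choose a continuous function $\chi$ on $[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Multiplying germs by $\chi(z)$ gives a continuous map $h\colon K\to\Et(J|_O)$. It agrees with the inclusion on $K'\times\{1\}$, so it is homotopic to the inclusion. It sends $K'\times\{0\}$ into the zero section, which is homeomorphic to $O$, so it is null-homotopic. This proves the claim.

Proposition~\ref{prop:smith} now gives the model structure and a colimit-preserving functor $R\colon\cM\to\cS$. Define $T\colon\cS\to\cM$ by $TZ=Z\cdot\gamma1$. Since $Q$ is contractible, $RT\simeq1$. The functor $\gamma a$ is cellular, and it inverts the map $\yo O\to1$ for each box $O$. So Proposition~\ref{prop:cellular} gives natural equivalences
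\[
\gamma X\simeq(\mathrm{B}\el X|_P)\cdot\gamma1\simeq TF(X)\simeq TR\gamma X .
\]
Hence $TR\simeq1$.
\end{proof}

\section{Conclusions}\label{sec:con}

Several questions remain. Our proofs are classical, and they use the axiom of choice in the filtration~\eqref{eq:cells} and in Smith's theorem. Theorem~\ref{thm:uniform} suggests looking for a constructive version, in which condition (ii) is given as structure and cofibrations are decidable. We have also not treated inductive and higher inductive types, and one would like the universes $V$ to be closed under them. Finally, it would be good to know which posets are test categories, and which topological spaces can replace $Q$ in Theorem~\ref{thm:hilbert}. Both of our examples are infinite-dimensional, and one may ask whether a space of finite dimension can present homotopy types up to a corresponding truncation level.

\end{document}
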